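\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{tikz}
\usetikzlibrary{decorations.markings}
\tikzset{
 mid/.style={postaction={decorate},
   decoration={markings,mark=at position .6 with {\arrow{>}}}},
 wall/.style={line width=1.5pt}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\dn}[1]{{\downarrow_{#1}}}
\newcommand{\up}[1]{{\uparrow_{#1}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Kap}{\mathrm{cap}}
\newcommand{\Kup}{\mathrm{cup}}

\begin{document}

\title{A short proof of the triangular decomposition\\ of $SL_3$ skein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
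\maketitle

\begin{abstract}
We give a new proof of Higgins's theorem that the splitting morphisms of $SL_3$
stated skein algebras are injective, with image the equalizer of two coactions
of the bigon. It covers every punctured bordered surface and every ground ring.
The original proof checks the confluence of an infinite family of boundary
reduction rules. We replace that check by two constructions: a braid that sorts
the states, and a tripod that acts freely on the sorted webs. Together they
derive the basis of the stated skein algebra from the classical basis of
non-elliptic webs, and the triangular decomposition follows by comparing
coefficients.
\end{abstract}

\section{Introduction}

Kuperberg's webs \cite{Kup96} describe the invariant theory of
$U_q\mathfrak{sl}_3$ by trivalent graphs and local relations. Drawn on a
surface, they span its $SL_3$ skein algebra. Sikora and Westbury \cite{SW07}
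showed that this algebra is a free module, with a basis of non-elliptic webs.

One would like to study such an algebra by cutting the surface into triangles.
For $SL_2$, L\^e \cite{Le18} made this possible by allowing strands to end on
the boundary with states. Costantino--L\^e \cite{CL22} and Korinman--Quesney
\cite{KQ19} placed his decomposition in an exact sequence. Higgins \cite{Hig23}
then defined the $SL_3$ stated skein algebra $\Sk(\Sigma)$ and proved the
corresponding theorem. If $\Sigma$ is obtained by cutting $\bar\Sigma$ along a
finite set $\E$ of disjoint ideal arcs, and $\B$ is the bigon, then
\begin{equation}\label{seq}
0\longrightarrow \Sk(\bar\Sigma)\xrightarrow{\ \Delta\ }\Sk(\Sigma)
\xrightarrow{\ \Delta^R-\Delta^L\ }\Sk(\Sigma)\otimes\bigotimes_{c\in\E}\Sk(\B)
\end{equation}
is exact. He states this for a single arc and for an ideal triangulation.

The hard part of that proof is a basis for $\Sk(\Sigma)$. It is obtained from
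the Diamond Lemma, after adding infinitely many reduction rules $(C_k)$ and
resolving their overlaps with the defining relations. The resulting algorithm is
also used to verify the auxiliary relations on which the splitting morphism
depends. L\^e and Sikora \cite{LS24} later treated $SL_n$. They prove injectivity
when every component of the surface has boundary, and they rely on Higgins's
theorem for general surfaces when $n=3$. We know of no other proof for all
surfaces and all ground rings.

Our aim is to prove the exactness of \eqref{seq}, and Higgins's basis theorem
with it, without any rewriting at the boundary. There are three steps.
\begin{itemize}
\item Omit the relation that gives a tripod a scalar value. The other boundary
relations are then solved by one explicit map, which braids the endpoints into
increasing order of their states.
\item Adding a tripod sends each of the resulting basis elements to another one,
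injectively. The module is therefore free over a polynomial ring in the tripods,
and restoring the omitted relation only specializes the variables.
\item Up to an isomorphism, $\Delta$ is the map induced by adding boundary arcs.
This shows at once that $\Delta$ is well defined and that \eqref{seq} is exact.
\end{itemize}
Besides the Reidemeister calculus for webs, the only result we quote is the basis
theorem for webs without boundary relations (Theorem~\ref{SW}), which is also an
input to \cite{Hig23}. We use no result of \cite{Hig23}. In particular we need
neither the bialgebra structure of $\Sk(\B)$ nor its identification with
$\mathcal O_q(SL_3)$, and we do not reprove them.

Several ingredients are borrowed. The webs $C_k$, the height reversal map, and
the idea of detecting the image of $\Delta$ with two added boundary arcs come
from \cite{Hig23}. The recursion in Proposition~\ref{cons}(d) appears there in
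one of the overlap computations. Gluing along a triangle is due to \cite{CL22},
and its relation to the kernel of the splitting map is developed in
\cite{Hig23,LS24}. The sorting braid is a picture of the decomposition of tensor
space into permutation modules for the Hecke algebra \cite{DJ89}, and the tripod
plays the part of the central quantum determinant. Discarding webs with a fork on
equal states is modeled on the web basis of Fomin and Pylyavskyy \cite{FP16}.
What is new here is the use of the first two steps in place of confluence.

\section{The $SL_3$ stated skein algebra}

Fix a commutative ring $\R$ with an invertible element $q^{1/3}$, and put
$[2]=q+q^{-1}$ and $[3]=q^2+1+q^{-2}$.

A \emph{punctured bordered surface} $\Sigma$ is a compact oriented surface, not
necessarily connected, from which finitely many points have been removed,
including at least one from each boundary circle. The components of
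$\partial\Sigma$ are its \emph{boundary arcs}. A \emph{stated web} is an
oriented, vertically framed graph in $\Sigma\times(0,1)$, possibly with closed
loops. Its interior vertices are trivalent sinks or sources. Its endpoints lie
over $\partial\Sigma$, have distinct heights over each boundary arc, and carry
\emph{states} in $\{-,0,+\}=\{-1,0,1\}$. Isotopies are taken through such webs.

We draw a boundary arc horizontally with the surface above it, and call the
direction from left to right \emph{positive}. Unless we say otherwise, the
heights of the endpoints in a diagram increase in the positive direction. Every
web has such a diagram, unique up to isotopy of $\Sigma$ and Reidemeister moves
for framed graphs in the interior. The endpoints shown in a local picture are
always consecutive in height.

An endpoint with state $s$ has the \emph{label} $\dn s$ if its strand is directed
into the boundary, and the label $\up s$ otherwise. A label also denotes the end
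of the strand itself. Juxtaposition places pictures side by side, and $P\circ Q$
places $P$ above $Q$ on the page. We use the following pieces, with the states of
their lower ends in parentheses.
\begin{center}
\begin{tikzpicture}
\begin{scope}
\draw[wall](-.6,0)--(.6,0);
\draw[mid](0,.5)--(-.3,0);\draw[mid](0,.5)--(.3,0);\draw[mid](0,.5)--(0,1.2);
\node at (0,-.4){$F(s,t)$};
\end{scope}
\begin{scope}[xshift=2.2cm]
\draw[wall](-.6,0)--(.6,0);
\draw[mid](0,0)--(0,.6);\draw[mid](-.3,1.2)--(0,.6);\draw[mid](.3,1.2)--(0,.6);
\node at (0,-.4){$M(s)$};
\end{scope}
\begin{scope}[xshift=4.4cm]
\draw[wall](-.6,0)--(.6,0);
\draw[mid](0,.35)--(-.3,0);\draw[mid](0,.35)--(.3,0);\draw[mid](0,.35)--(0,.85);
\draw[mid](-.3,1.2)--(0,.85);\draw[mid](.3,1.2)--(0,.85);
\node at (0,-.4){$H(s,t)$};
\end{scope}
\begin{scope}[xshift=6.6cm]
\draw[wall](-.6,0)--(.6,0);
\draw(.3,1.2)--(.06,.72);\draw[mid](-.06,.48)--(-.3,0);
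\draw(-.3,1.2)--(.06,.48);\draw[mid](.06,.48)--(.3,0);
\node at (0,-.4){$\sigma(s,t)$};
\end{scope}
\begin{scope}[xshift=8.8cm]
\draw[wall](-.7,0)--(.7,0);
\draw[mid](0,.8)--(-.45,0);\draw[mid](0,.8)--(0,0);\draw[mid](0,.8)--(.45,0);
\node at (0,-.4){$T(r,s,t)$};
\end{scope}
\end{tikzpicture}
\end{center}
Thus the \emph{fork} $F$ is a source with two lower legs, $M$ is a sink with two
upper legs, $H=M\circ F$, and the \emph{tripod} $T$ is a source with three lower
legs. In the crossing $\sigma$, the strand from the upper left passes over.

\begin{definition}
The \emph{stated skein algebra} $\Sk(\Sigma)$ is the $\R$-module spanned by
isotopy classes of stated webs, modulo the interior relations
\begin{align}
\sigma^{\pm1}&=q^{\mp2/3}\,\id+q^{\pm1/3}H,\tag{I1}\\
\text{a square face}&=\text{the sum of its two smoothings},\tag{I2}\\
F\circ M&=-[2]\,\id,\tag{I3}\\
\text{a trivial loop}&=[3],\tag{I4}
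\end{align}
and the boundary relations, in which $\beta_m=(-1)^mq^{-1/3-m}$,
\begin{align}
\up{s+t}&=\beta_{s+t}F(s,t)&&(s<t),\tag{B1}\\
\dn t\dn s&=q^{-1}\dn s\dn t+H(s,t)&&(s<t),\tag{B2}\\
F(s,s)&=0,\tag{B3}\\
T(-,0,+)&=q^{-2}.\tag{B4}
\end{align}
The product is given by stacking in the $(0,1)$ direction. We write $\U(\Sigma)$
for the algebra defined by (I1)--(I4) alone, and $\A(\Sigma)$ for the algebra
defined by all the relations except (B4).
\end{definition}

These are the relations of \cite{Hig23} after a rescaling: our web with $n$ sinks
is $q^{-3n}$ times the same web there. The rescaling commutes with stacking and
with cutting along arcs. Note that a disjoint union of surfaces gives a tensor
product of skein algebras.

A diagram is \emph{non-elliptic} if it has no crossings, no contractible loops,
and no interior faces that are disks with two or four sides. A \emph{flip}
interchanges two loops that bound an annulus containing no other part of the
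diagram. In every statement about bases, diagrams are taken up to isotopy and
flips.

\begin{theorem}[\cite{SW07}, in the form of {\cite[Theorem 2]{FS22}}]\label{SW}
The non-elliptic stated diagrams form a basis of $\U(\Sigma)$.
\end{theorem}

The cited theorem concerns webs without states. States make no difference to it,
because (I1)--(I4) do not change the sequence of labels on any boundary arc.

\section{Consequences of the defining relations}

For $k\geq0$, let $C_k$ be the following web, drawn here for $k=2$.
\begin{center}
\begin{tikzpicture}
\draw[wall](-1,0)--(3.8,0);
\foreach \x in {0,1.4,2.8}{\draw[mid](\x,.6)--(\x,0);\node[below] at (\x,0){$0$};}
\draw[mid](0,.6)--(-.6,0);\node[below] at (-.6,0){$-$};
\draw[mid](2.8,.6)--(3.4,0);\node[below] at (3.4,0){$+$};
\draw[mid](0,.6)--(.7,1);\draw[mid](1.4,.6)--(.7,1);
\draw[mid](1.4,.6)--(2.1,1);\draw[mid](2.8,.6)--(2.1,1);
\draw[mid](.7,1.7)--(.7,1);\draw[mid](2.1,1.7)--(2.1,1);
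\node at (-.15,.85){$u_0$};\node at (1.4,.9){$u_1$};\node at (2.95,.85){$u_2$};
\node at (.7,.7){$v_1$};\node at (2.1,.7){$v_2$};
\end{tikzpicture}
\end{center}
It consists of a path $u_0,v_1,u_1,\dots,v_k,u_k$ with further legs. Each sink
$v_i$ receives a strand from above, and each source $u_i$ has a leg with state
$0$. In addition, $u_0$ has a leg with state $-$ and $u_k$ has a leg with state
$+$. In particular $C_0=T(-,0,+)$.

\begin{proposition}\label{cons}
The following hold in $\A(\Sigma)$, and hence in $\Sk(\Sigma)$.
\begin{itemize}
\item[(a)] $\dn t\dn s=q^{-1/3}\sigma(s,t)$ for $s<t$, and
$\dn s\dn s=q^{2/3}\sigma(s,s)$.
\item[(b)] For $s<t$ we have $F(t,s)=-qF(s,t)$ and
$M(s+t)=\beta_{s+t}(\dn t\dn s-q^{-1}\dn s\dn t)$.
\item[(c)] $T(r,s,t)$ is zero if a state is repeated. Otherwise it equals
$(-q)^\ell C_0$, where $\ell$ is the number of inversions of $(r,s,t)$.
\item[(d)] $\dn0\,C_k=C_{k+1}=C_k\,\dn0$.
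\item[(e)] $x\,C_0=C_0\,x$ for every label $x$.
\end{itemize}
\end{proposition}

\begin{proof}
By (I1), the first formula of (a) is a restatement of (B2). The second follows
from (I1) and $H(s,s)=0$.

Placing $F$ above (B2) and using (I3) gives $F(t,s)=(q^{-1}-[2])F(s,t)$. By (B1)
we have $M(s+t)=\beta_{s+t}H(s,t)$, to which we apply (B2). This proves (b).
Any two adjacent legs of $T$ form a fork, so (c) follows from (b) and (B3).

For (d), apply (B2) to the first two endpoints of $\dn0C_k$. The term with $H$ is
$C_{k+1}$, and the other term has a fork $F(0,0)$ at $u_0$. For $C_k\dn0$, do the
same with the last two endpoints.

By (B1) it suffices to prove (e) for $x=\dn s$. The case $s=0$ is (d). In
$\dn+C_0$, use (a) to move the strand to the right past each of the three legs.
It passes over all three, and the scalars multiply to
$q^{-1/3}q^{-1/3}q^{2/3}=1$. The result is isotopic to $C_0\dn+$. In $C_0\dn-$,
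the strand moves to the left under all three legs, with the same total scalar.
\end{proof}

\section{A basis for the stated skein algebra}

\begin{definition}
A diagram is \emph{sorted} if all its labels have the form $\dn s$ and the states
weakly increase along each boundary arc. It is \emph{reduced} if it is sorted,
non-elliptic, and contains no fork $F(s,s)$. It is \emph{irreducible} if it is
reduced and contains no $C_k$.
\end{definition}

\begin{proposition}\label{sort}
The reduced diagrams form a basis of $\A(\Sigma)$.
\end{proposition}

\begin{proof}
Let $V\subset\U(\Sigma)$ be the span of the sorted diagrams, and let $N\subset V$
be the span of those containing a fork $F(s,s)$. A diagram of the latter kind is
obtained by attaching a fork to one endpoint of another diagram. Expand that
other diagram by Theorem~\ref{SW}. Attaching the fork creates no interior face,
so $N$ is spanned by the non-elliptic sorted diagrams that contain a fork
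$F(s,s)$. Thus the reduced diagrams form a basis of $V/N$. We construct an
inverse to the natural map $V/N\to\A(\Sigma)$.

Given a diagram $D$, first replace each label $\up m$ by the right side of (B1),
using the unique pair $s<t$ with $s+t=m$. Then attach, in a collar of each
boundary arc, the \emph{sorting braid}. This braid carries the states into weakly
increasing order. Strands with equal states do not cross, other pairs cross at
most once, and a strand with a larger state passes over one with a smaller state.
In other words, the strands of each state stay in their own horizontal layer,
which determines the braid up to isotopy. Finally, multiply by $q^{-1/3}$ for
each crossing of the braid. Call the result $\Phi(D)\in V/N$.

What we have attached depends only on the labels of $D$, so $\Phi$ is well defined
on $\U(\Sigma)$. It respects (B1) by construction. If $s<t$, the sorting braid of
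$\cdots t\,s\cdots$ is $\sigma$ followed by the sorting braid of
$\cdots s\,t\cdots$. So $\Phi$ respects (B2), in the form
$\dn t\dn s=q^{-1/3}\sigma(s,t)$. The two legs of a fork $F(s,s)$ remain
neighbors in one layer of the braid, so the fork slides along them to the
boundary and gives an element of $N$. So $\Phi$ respects (B3), and it descends to
$\A(\Sigma)$.

The map $\Phi$ fixes sorted diagrams. Conversely, $\Phi(D)$ is obtained from $D$
by applying (B1) and then (B2) repeatedly, so it equals $D$ in $\A(\Sigma)$.
Hence $\Phi$ is the required inverse.
\end{proof}

\begin{theorem}\label{basis}
The irreducible diagrams form a basis of $\Sk(\Sigma)$.
\end{theorem}

\begin{proof}
For a boundary arc $e$, let $d_e$ be the operator on $\A(\Sigma)$ that multiplies
by a copy of $C_0$ standing on $e$. These operators commute. By
Proposition~\ref{cons}(e), it does not matter where along $e$ the tripod is
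inserted. Therefore
\begin{equation}\label{quot}
\Sk(\Sigma)=\A(\Sigma)\Big/\sum_e(d_e-q^{-2})\A(\Sigma).
\end{equation}

Let $w$ be a sorted crossingless diagram with $k$ endpoints of state $0$ on $e$.
Let $w^e$ be the sorted diagram obtained by replacing these $k$ ends by $C_k$.
For $k=0$, this means inserting $C_0$ after the $-$ states and before the $+$
states. Inserting the tripod just after the zeros and applying
Proposition~\ref{cons}(d) gives
\[
d_ew=w^e.
\]

We claim that $w^e$ is reduced if and only if $w$ is. Any interior face of $w^e$
that is not a face of $w$ has three consecutive corners $v_i,u_i,v_{i+1}$. It is
therefore not a bigon, and it is a square exactly when $w$ has a fork $F(0,0)$ on
the corresponding two ends. All other forks with equal states are the same in $w$
and $w^e$, since no $u_i$ has two legs with the same state. This proves the
claim. In a sorted diagram, a copy of $C_k$ on $e$ uses all the zeros of $e$, so
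there is at most one such copy. Hence $w\mapsto w^e$ is a bijection from the
reduced diagrams to the reduced diagrams that contain some $C_k$ on $e$.

If $f\neq e$, then $w^f$ contains some $C_k$ on $e$ if and only if $w$ does.
Indeed, such a copy cannot use any vertex added at $f$. Its sources have a leg on
$e$, and the added sources do not. Its sinks are adjacent to two of its sources,
and an added sink has only one neighbor that was not added.

Removing a $C_k$ lowers the number of endpoints by three. It follows that every
reduced diagram is $\prod_e d_e^{\,n_e}w$ for a unique irreducible $w$ and unique
integers $n_e\geq0$: the exponent $n_e$ is the number of times a $C_k$ can be
removed from $e$. By Proposition~\ref{sort}, $\A(\Sigma)$ is a free module over
the polynomial ring in the $d_e$, with the irreducible diagrams as a basis. The
theorem now follows from \eqref{quot}.
\end{proof}

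This is the basis of \cite{Hig23}, where a representative is chosen in each flip
class.

Let $E$ be a set of boundary arcs of $\Sigma$, and write $\Sigma\setminus E$ for
the surface with these arcs deleted. It is again a punctured bordered surface,
with the closure of each deleted arc collapsed to a puncture. Its diagrams are
the diagrams on $\Sigma$ with no endpoint on $E$. For these, isotopy, flips and
irreducibility mean the same thing on both surfaces.

\begin{corollary}
The map $\iota_E:\Sk(\Sigma\setminus E)\to\Sk(\Sigma)$ induced by inclusion sends
the basis bijectively onto the set of basis diagrams with no endpoint on $E$.
\end{corollary}

\section{Cutting strands and reversing heights}

From now on we work in $\Sk(\Sigma)$. For a label $x$, define a dual label $x^*$
and a unit $\gamma(x)$ by
\[
(\dn s)^*=\up{-s},\qquad(\up s)^*=\dn{-s},\qquad
\gamma(\dn s)=-q^{-4/3},\qquad\gamma(\up s)=-q^{-4/3-2s}.
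\]
Let $\Kap(x,y)$ be a trivial arc with both ends on the boundary, labeled $x$ and
$y$. Let $\Kup$ be a strand that comes down toward the boundary and turns back
without touching it.

\begin{proposition}\label{cut}
\begin{itemize}
\item[(a)] $\Kap(x^*,y)=\delta_{xy}\gamma(x)$.
\item[(b)] A source or sink with all three legs on the boundary, as in the
picture of $T$, is a scalar that depends only on its labels.
\item[(c)] $\Kup=\sum_x\gamma(x)^{-1}\,x\,x^*$, where $x$ runs over the three
labels oriented like the left half of the cup.
\end{itemize}
\end{proposition}

\begin{proof}
By (B1), a cap is a multiple of a tripod. Proposition~\ref{cons}(c) and (B4) show
that it vanishes unless its two states have sum zero, and that
\begin{align*}
\Kap(\up{-s},\dn s)&=\beta_{-s}\,q^{-2}(-q)^{1-s}=-q^{-4/3},\\
\Kap(\dn{-s},\up s)&=\beta_{s}\,q^{-2}(-q)^{1-s}=-q^{-4/3-2s}.
\end{align*}
This proves (a). For a source, (b) is Proposition~\ref{cons}(c) with (B4). For a
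sink, apply the formula for $M$ to the middle leg, which leaves two caps in each
term.

For (c), consider two antiparallel strands that end on the boundary and are
joined by a rung. The formula for $M$ removes the sink of the rung. Its source
then becomes a fork, which we remove by (B1), (B3) and
Proposition~\ref{cons}(b). So this picture is a linear combination of pairs of
strands with no rung. Doing this twice, the same is true of a square with two
adjacent legs on the boundary. Give these legs dual labels and apply (I2). One
smoothing is a pair of strands, and by (a) the other is a unit times $\Kup$.
Hence
\[
\Kup=\sum_{x,y}c_{xy}\,x\,y^*
\]
with coefficients that do not depend on the surface or on the rest of the
diagram. To find them, work in a disk with one boundary arc. Bend the two upper
ends outward and down to the boundary, with labels $u^*$ on the left and $v$ on
the right. By (a), the equation becomes
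$\delta_{uv}\gamma(u)=c_{uv}\gamma(u)\gamma(v)$, each side multiplying the empty
diagram. That diagram is a basis element by Theorem~\ref{basis}, so
$c_{uv}=\delta_{uv}\gamma(u)^{-1}$.
\end{proof}

Let $a$ be a boundary arc, and let $D$ be a diagram with labels $x_1,\dots,x_n$ on
$a$. Define $\rho_a(D)$ to be $\prod_i\gamma(x_i)$ times the same diagram with the
states on $a$ negated and the heights on $a$ \emph{decreasing} in the positive
direction.

\begin{proposition}\label{rev}
The map $\rho_a$ is an $\R$-module automorphism of $\Sk(\Sigma)$.
\end{proposition}

\begin{proof}
With either convention for the heights on $a$, the module $\U(\Sigma)$ is
presented by diagrams modulo Reidemeister moves and (I1)--(I4). So $\rho_a$ is an
automorphism of $\U(\Sigma)$. We must show that it maps the span of the boundary
relations onto itself, and only the relations on $a$ are in question. The
endpoints outside a relation contribute a common unit, which we omit.

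If a piece $P$ has two downward ends with decreasing heights and states $(s,t)$,
then sliding the higher end to the right over the lower one turns it into
$(P\circ\sigma)(t,s)$. Also, (I1) and (I3) give $F\circ\sigma=-q^{4/3}F$. For
$s<t$ and $m=s+t$, using $\beta_m=q^{-2m}\beta_{-m}$, we obtain
\begin{align*}
\rho_a\big(\up m-\beta_mF(s,t)\big)
 &=\gamma(\up m)\big(\up{-m}-\beta_{-m}F(-t,-s)\big),\\
\rho_a\big(\dn t\dn s-q^{-1/3}\sigma(s,t)\big)
 &=q^{-8/3}\,\sigma\circ\big(\dn{-s}\dn{-t}-q^{-1/3}\sigma(-t,-s)\big).
\end{align*}
In the same way $\rho_a(F(s,s))=-q^{-4/3}F(-s,-s)$ for every $s$. Reordering the
three ends of a tripod takes three crossings, so
\[
\rho_a\big(T(-,0,+)\big)=(-q^{-4/3})^3(-q^{4/3})^3\,T(-,0,+)=T(-,0,+).
\]
Thus each of (B1)--(B4) is sent to a unit multiple of a relation of the same
type. Every instance of these relations is reached, because $\sigma$ is
invertible and the endpoints outside the picture can be slid into either order.
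\end{proof}

\section{Gluing along a triangle and the splitting morphism}

An \emph{ideal arc} is a properly embedded open arc in the interior of a surface,
running between punctures that may coincide. Let $\E$ be a finite set of disjoint
ideal arcs in $\bar\Sigma$, and let $\Sigma$ be the result of cutting along them.
Orient each $c\in\E$ and draw it pointing up. It gives a boundary arc $a_c$ on its
left and a boundary arc $b_c$ on its right. The positive direction is upward on
$a_c$ and downward on $b_c$.

Let $\hat\Sigma$ be obtained from $\Sigma$ by gluing only the upper half of each
$a_c$ to the upper half of $b_c$. The glued halves form a \emph{seam}. The lower
halves join to form a new boundary arc $e_c$, and the seam ends at a point of
$e_c$ that we call its \emph{foot}. Up to diffeomorphism, this is the same as
gluing two sides of a triangle to $a_c$ and $b_c$.
\begin{center}
\begin{tikzpicture}
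\fill[gray!15](-1.4,0)rectangle(-.3,1.6);\fill[gray!15](.3,0)rectangle(1.4,1.6);
\draw[wall,mid](-.3,0)--(-.3,1.6);\draw[wall,mid](.3,1.6)--(.3,0);
\foreach \p in {(-.3,0),(-.3,1.6),(.3,0),(.3,1.6)}
 {\filldraw[fill=white] \p circle (.06);}
\node at (-.7,.8){$a_c$};\node at (.7,.8){$b_c$};\node at (0,-.5){$\Sigma$};
\draw[->](2,.8)--(3,.8);
\begin{scope}[xshift=5cm]
\fill[gray!15](-1.4,0)rectangle(1.4,1.6);
\draw[wall](-1.4,0)--(0,0);\draw[wall,mid](0,0)--(1.4,0);
\draw[dashed](0,0)--(0,1.6);
\foreach \p in {(-1.4,0),(1.4,0),(0,1.6)}{\filldraw[fill=white] \p circle (.06);}
\node at (.5,.9){seam};\node at (-.7,.25){$e_c$};\node at (0,-.5){$\hat\Sigma$};
\end{scope}
\end{tikzpicture}
\end{center}
Put $E=\{e_c\}_{c\in\E}$. Then $\hat\Sigma\setminus E$ is identified with
$\bar\Sigma$, and the seams are identified with the arcs of $\E$.

Define $g:\Sk(\Sigma)\to\Sk(\hat\Sigma)$ by sliding the endpoints on each $a_c$ and
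$b_c$ into the lower halves and then regarding the diagram as a diagram on
$\hat\Sigma$. The positive directions agree, so relations are sent to relations
and $g$ is a well-defined linear map.

\begin{proposition}\label{glue}
The map $g$ is bijective. If a diagram $D$ on $\hat\Sigma$ meets the seams
transversely in points $p_1,\dots,p_n$, none of them a foot, then $g^{-1}(D)$ is
\[
K(D)=\sum_{x_1,\dots,x_n}\ \prod_i\gamma(x_i)^{-1}\ D_{x_1,\dots,x_n}.
\]
Here $D_{x_1,\dots,x_n}$ is $D$ cut along the seams, with the labels $x_i$ on the
left copy of $p_i$ and $x_i^*$ on the right copy, and $x_i$ runs over the three
labels with the orientation given by $D$.
\end{proposition}

\begin{proof}
We first show that $K$ is invariant under isotopy of $D$. There are three kinds
of events to consider.

\emph{An endpoint passes a foot.} In one of the two positions, the strand crosses
the seam just before it ends. Cutting there produces a cap. By
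Proposition~\ref{cut}(a),
\[
\sum_x\gamma(x)^{-1}\Kap(x^*,y)\,x=y,\qquad
\sum_x\gamma(x)^{-1}\Kap(y^*,x)\,x^*=y^*.
\]
These two equations give invariance for the two sides from which the strand can
come.

\emph{A turn of a strand, or a vertex, passes a seam.} Once turns are dealt with,
we may push the legs of a vertex across the seam and so assume that all three of
them cross it. In both cases, then, a piece $P$ lies on one side of the seam, all
its $k\in\{2,3\}$ legs cross the seam, and $P$ is pulled to the other side.
Suppose that $P$ starts on the right. Before the move, the part of $K(D)$ involved
is
\[
\sum_{x_1,\dots,x_k}\prod_i\gamma(x_i)^{-1}\;
(x_1\cdots x_k)\;P(x_k^*,\dots,x_1^*),
\]
with the ends $x_1\cdots x_k$ on $a_c$ and with $P$ standing on $b_c$. After the
move, $P$ lies next to $a_c$. Swing it in the positive direction of $a_c$ and cut
its legs using Proposition~\ref{cut}(c). We get the same sum, except that $P$ now
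stands on $a_c$, just after the ends $x_1\cdots x_k$. By
Proposition~\ref{cut}(a) and (b), $P$ is the same scalar in either place. If $P$
starts on the left, swing it in the negative direction of $b_c$ instead. The sum
in both positions is then
$\sum\prod_i\gamma(x_i)^{-1}P(x_1,\dots,x_k)\,(x_k^*\cdots x_1^*)$.

\emph{A crossing passes a seam.} Resolve it by (I1), move the resolutions across,
and recombine them.

Each Reidemeister move and each defining relation takes place in a disk or
half-disk, which we may now isotope off the seams. So $K$ is well defined on
$\Sk(\hat\Sigma)$. We have $Kg=\id$ because the diagram $g(D)$ misses the seams.
To see that $gK=\id$, push the strands crossing a seam down to $e_c$, lowest
first, and cut each of them by Proposition~\ref{cut}(c).
\end{proof}

Now let $\Gamma$ be a stated web over $\bar\Sigma$ that meets each $c\times(0,1)$
transversely, in points of distinct heights. Cut $\Gamma$ at these points, keeping
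the heights. Let $\Delta(\Gamma)$ be the sum over all ways of giving a state to
each intersection point, the same state being used on both of its copies. Put
\[
\rho=\prod_{c\in\E}\rho_{a_c},\qquad
W=g\rho^{-1}:\Sk(\Sigma)\longrightarrow\Sk(\hat\Sigma).
\]
By Propositions~\ref{rev} and~\ref{glue}, $W$ is an isomorphism of $\R$-modules.

\begin{theorem}\label{split}
The formula for $\Delta$ defines an algebra morphism
$\Sk(\bar\Sigma)\to\Sk(\Sigma)$, and $W\Delta=\iota_E$. Splitting along disjoint
arcs can be done in any order.
\end{theorem}

\begin{proof}
Slide the intersection points along each $c$, keeping their heights, until the
heights increase downward. This changes neither $\Gamma$ nor the cut webs up to
isotopy. Let $D$ be a diagram of $\Gamma$ in this position, and apply $\rho$ to
the formula for $K(\iota_ED)$. The factors $\gamma(x_i)$ cancel. The state on the
left copy of $p_i$ becomes equal to the state on the right copy, and the heights
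now increase downward on both $a_c$ and $b_c$. Hence
\[
\Delta(\Gamma)=\rho K\iota_E(\Gamma)=W^{-1}\iota_E(\Gamma).
\]
The right side is well defined on $\Sk(\bar\Sigma)$. Multiplicativity and
independence of the order are immediate from the formula for $\Delta$.
\end{proof}

\section{The triangular decomposition}

The \emph{bigon} $\B$ is a disk with two boundary punctures. For each $c\in\E$ take
a bigon $\B_c$, with left edge $l_c$ and right edge $r_c$, and let $X$ be the
disjoint union of $\Sigma$ and these bigons. Picture $\B_c$ between $a_c$ and
$b_c$, so that the four edges appear in the order $a_c,l_c,r_c,b_c$.

Gluing each $a_c$ to $l_c$ gives back $\Sigma$, with $r_c$ in the role of $a_c$.
Gluing each $r_c$ to $b_c$ also gives back $\Sigma$, with $l_c$ in the role of
$b_c$. We denote the two corresponding splitting morphisms by
\[
\Delta^R,\ \Delta^L:\ \Sk(\Sigma)\longrightarrow
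\Sk(X)=\Sk(\Sigma)\otimes\bigotimes_{c\in\E}\Sk(\B_c).
\]
They are the right coaction at the arcs $a_c$ and the left coaction at the arcs
$b_c$. The latter is written $\tau\circ{}^L\Delta$ in \cite{Hig23}.

\begin{theorem}\label{main}
For every punctured bordered surface $\bar\Sigma$ and every finite set $\E$ of
disjoint ideal arcs, $\Delta$ is injective and its image is
$\ker(\Delta^R-\Delta^L)$. That is, the sequence \eqref{seq} is exact.
\end{theorem}

\begin{proof}
We have $W\Delta=\iota_E$, and $\iota_E$ is injective by the corollary to
Theorem~\ref{basis}. So $\Delta$ is injective. Also
$\Delta^R\Delta=\Delta^L\Delta$, since both maps split $\bar\Sigma$ along two
parallel copies of each arc.

For the remaining inclusion, apply the half-gluing of the previous section to $X$,
along all the pairs $(a_c,l_c)$ and all the pairs $(r_c,b_c)$. This gives a
surface $\hat X$ with two sets of new boundary arcs, $E'$ from the first pairs and
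$E''$ from the second. Deleting $E'$ gives $\hat\Sigma$ with $E''$ in the role of
$E$. Deleting $E''$ gives $\hat\Sigma$ with $E'$ in the role of $E$. So we have two
maps $\iota_{E'},\iota_{E''}:\Sk(\hat\Sigma)\to\Sk(\hat X)$.

Let $W'$ and $W''$ be the versions of $W$ for the two families of pairs. Each
changes a diagram only near its own pairs, so
$W''W'=W'W'':\Sk(X)\to\Sk(\hat X)$. By Theorem~\ref{split}, $W'\Delta^R$ and
$W''\Delta^L$ are the maps that add the boundary arcs $E'$ and $E''$,
respectively. Performing the other half-gluing gives
\[
W''W'\Delta^R=\iota_{E'}W,\qquad W'W''\Delta^L=\iota_{E''}W.
\]

Suppose that $\Delta^Ry=\Delta^Ly$, and put $z=Wy$. Then
$\iota_{E'}z=\iota_{E''}z$. Let $w$ be a basis diagram on $\hat\Sigma$ with an
endpoint on $E$. Then $\iota_{E'}w$ is a basis diagram on $\hat X$ with an
endpoint on $E''$. By the corollary to Theorem~\ref{basis}, its coefficient in
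$\iota_{E'}z$ is the coefficient of $w$ in $z$, while its coefficient in
$\iota_{E''}z$ is zero. So no such $w$ occurs in $z$. Hence
$z=\iota_Ex=W\Delta x$ for some $x\in\Sk(\bar\Sigma)$. Since $W$ is injective,
$y=\Delta x$.
\end{proof}

When $\E$ is a single arc, this is the injectivity of the splitting morphism and
the description of its image in \cite{Hig23}. When $\E$ is the set of interior
edges of an ideal triangulation, $\Sigma$ is a disjoint union of triangles, and we
obtain the triangular decomposition.

\begin{corollary}
If $\bar\Sigma$ has an ideal triangulation with triangles
$\mathfrak T_1,\dots,\mathfrak T_n$ and set of interior edges $\E$, then the
sequence
\[
0\to\Sk(\bar\Sigma)\xrightarrow{\ \Delta\ }\bigotimes_{i=1}^n\Sk(\mathfrak T_i)
\xrightarrow{\ \Delta^R-\Delta^L\ }
\bigotimes_{i=1}^n\Sk(\mathfrak T_i)\otimes\bigotimes_{c\in\E}\Sk(\B)
\]
is exact, and $\Delta$ is an embedding of algebras.
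\end{corollary}

\end{document}
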